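\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title{A short proof of Schefer's bound for torsion points on subvarieties of the algebraic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}Schefer proved a power saving bound for the number of torsion points of order at most $T$ on a subvariety of $\Gm^n$ which is not a torsion coset. We give a short, self-contained proof of this theorem, with the same exponent and in every characteristic. It rests on the pigeonhole principle and on counting roots of polynomials in one variable. No description of the torsion cosets inside the subvariety is needed.

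\section{Introduction}
\paragraph{Main results.} Throughout, $K$ is an algebraically closed field of any characteristic and varieties are sets of $K$-points, so that $\Gm^n=(K\setminus\{0\})^n$. For $V\subset\Gm^n$ and real $T\ge1$, let $V_T$ be the set of points of $V$ whose order is finite and at most $T$. A torsion coset is a translate of an irreducible algebraic subgroup by a point of finite order.

An algebraic set $X\subset\Gm^n$ of dimension $d$ satisfies $\#X_T\ll_X T^{d+1}$, and torsion cosets attain this rate of growth. How much can be saved for other varieties? In characteristic zero the answer follows from Laurent's theorem \cite{Lau}. Over $\overline{\mathbb F}_p$ every point is torsion and a different method is required. As reported in \cite{Sch}, Fink obtained $o(T^2)$ for the curve $x+y=1$ over $\overline{\mathbb F}_2$. Schefer improved this to $O(T^{3/2})$ and found a power saving in all dimensions.

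In his terminology, an irreducible algebraic set $X$ is admissible if it is a point or is not a torsion coset. Its stabilizer is the algebraic subgroup $\mathrm{Stab}(X)=\{\mathbf g\in\Gm^n:\mathbf gX\subset X\}$. Our purpose is to give a simple proof of his main result, Theorem 1.2 in \cite{Sch}.

\begin{theorem}[Schefer]\label{thm:main}
Suppose that $X\subset\Gm^n$ is irreducible and admissible, and put $d=\dim X$ and $\delta=\dim\mathrm{Stab}(X)$. Then
$$\#X_T\ll_X T^{d+1-\frac1{d-\delta+1}}\qquad\text{for all }T\ge1.$$
\end{theorem}

The stabilizer serves only to produce $d-\delta+1$ characters, that is, monomials in the coordinates, to which the following statement applies.

\begin{theorem}\label{thm:char}
Let $X\subset\Gm^n$ be an irreducible algebraic set of dimension $d$. Suppose that there are $r\ge1$ characters which are multiplicatively independent but algebraically dependent on $X$. Then $\#X_T\ll_X T^{d+1-1/r}$ for all $T\ge1$.
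\end{theorem}

Sometimes a smaller $r$ is available. The surface $x_1+x_2=x_1+x_3+x_4=1$ in $\Gm^4$ has trivial stabilizer, so Theorem \ref{thm:main} gives the exponent $8/3$. Theorem \ref{thm:char}, applied to $x_1$ and $x_2$, gives $5/2$.

\paragraph{Overview of the proofs.} The argument can be seen on the surface $x+y+z=1$ in $\Gm^3$. Put $H=T^{2/3}$. By the pigeonhole principle, a point of order at most $T$ can be written as
$$(x,y,z)=(\eta_1t^{u_1},\eta_2t^{u_2},\eta_3t^{u_3}),\qquad \eta_1^g=\eta_2^g=\eta_3^g=1,\qquad 0<g\max_i|u_i|\le H.$$
Suppose first that $x,y,z,x/y,x/z,y/z$ all have order greater than $H$. Then none of them is a $g$-th root of unity, so $0,u_1,u_2,u_3$ are distinct. Hence $t$ satisfies a nontrivial equation of degree at most $2\max_i|u_i|$. Summing over the curves parametrized above gives $O(H^4)$ points.

Suppose next that one of the six numbers, say $x$, has order $h\le H$. There are at most $h$ choices for $x$. The order $N$ of the point is a multiple of $h$, which leaves at most $T/h$ choices for $N$. Then there are at most $T$ choices for $y$, and $z$ is determined. Summing over $h$ gives at most $HT^2$ points. Both $H^4$ and $HT^2$ equal $T^{8/3}$, as required.

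The only earlier proof that we know is Schefer's, in Sections 4--8 and the two appendices of the arXiv version of \cite{Sch}. From it we keep the idea of covering the torsion points by one-dimensional cosets and counting roots on each. The passage to a hypersurface and the quotient by the stabilizer also come from there. Schefer constructs the cosets with Minkowski's second theorem and estimates for minors. We use instead the pigeonhole argument with which Canetti, Friedlander, Konyagin, Larsen, Lieman and Shparlinski lowered the degree of a sparse polynomial over a finite field (Lemma 7 in \cite{CFK}). Our treatment of the factor $g$ parallels that argument too; see the account by Kelley \cite{Kel}.

The main simplification concerns the cosets which lie inside the hypersurface. It is classical that their directions are governed by the differences of the exponents in its equation (Proposition 3.2.14 in \cite{BG}). Schefer shows that the maximal cosets have finitely many directions, parametrizes them by auxiliary hypersurfaces and torsion cosets, and runs an induction on $n$. The new observation here is that a point which our covering places on such a coset gives one of finitely many monomials a value of order at most $H$. The crude count in the example already bounds these points well enough, so that part of the proof disappears.

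\paragraph{Organisation of the article.} Section \ref{sec:not} fixes notation and states the textbook results that we use. Sections \ref{sec:hyp} and \ref{sec:fib} provide the two counts of the example in general. We combine them in section \ref{sec:gen} to prove Theorem \ref{thm:char} and then Theorem \ref{thm:main}.

\section{Notation}\label{sec:not}
For $\mathbf a,\mathbf u\in\mathbb Z^n$, $\mathbf x\in\Gm^n$ and $t\in\Gm$ we put
$$\mathbf x^{\mathbf a}=x_1^{a_1}\cdots x_n^{a_n},\qquad t^{\mathbf u}=(t^{u_1},\dots,t^{u_n}),\qquad \langle\mathbf a,\mathbf u\rangle=\sum_i a_iu_i,\qquad|\mathbf u|=\max_i|u_i|.$$
Let $\mu_N$ be the group of $N$-th roots of unity in $K$. It has at most $N$ elements. If $N$ divides the order of a torsion point, then $N$ is invertible in $K$ and $\mu_N$ is cyclic of order exactly $N$. For a polynomial $P=\sum_{\mathbf i}p_{\mathbf i}\mathbf Y^{\mathbf i}\in K[Y_1,\dots,Y_r]$ we write $\mathrm{Supp}(P)=\{\mathbf i:p_{\mathbf i}\ne0\}$, and $Z(P)$ is its zero set in $\Gm^r$.

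A character of $\Gm^n$ is a map $\mathbf x\mapsto\mathbf x^{\mathbf a}$. A tuple of characters $\pi=(\chi_1,\dots,\chi_r)$ is a homomorphism $\Gm^n\to\Gm^r$, and for $\boldsymbol\lambda\in\mathbb Z^r$ we write $\pi^{\boldsymbol\lambda}$ for the character $\chi_1^{\lambda_1}\cdots\chi_r^{\lambda_r}$. The $\chi_i$ are multiplicatively independent on $X$ if no $\pi^{\boldsymbol\lambda}$ with $\boldsymbol\lambda\neq\mathbf 0$ is identically $1$ on $X$. They are algebraically dependent on $X$ if $\pi(X)\subset Z(P)$ for some $P\ne0$.

Besides the basic properties of dimension, we use three standard facts, all of them only in Lemma \ref{lem:stab}.
\begin{itemize}
\item \emph{Independence of characters} (Theorem VI.4.1 in \cite{Lang}). Distinct homomorphisms from a group to $K\setminus\{0\}$ are linearly independent over $K$.
\item \emph{Elementary divisors} (Theorem III.7.8 in \cite{Lang}). A subgroup of $\mathbb Z^n$ of rank $k$ is generated by nonzero multiples of the first $k$ vectors of a suitable basis of $\mathbb Z^n$.
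\item \emph{Dimension of fibres} (section I.8 in \cite{Mum}). For a dominant morphism $X\to Y$ of irreducible varieties, the fibres over some nonempty open subset of $Y$ are nonempty of dimension $\dim X-\dim Y$.
\end{itemize}

\section{Hypersurfaces}\label{sec:hyp}
In this section $r\ge2$. We place every torsion point of $\Gm^r$ on a curve of small degree. Then we count the zeros of a polynomial at which all quotients of two of its monomials have large order.

\begin{lemma}\label{lem:curve}
Every $\mathbf y\in\Gm^r$ of order $N$ can be written as $\mathbf y=\boldsymbol\eta t^{\mathbf u}$ with $t\in\Gm$, $\boldsymbol\eta\in\mu_g^r$ and $\mathbf u\in\mathbb Z^r\setminus\{\mathbf 0\}$, where $g$ is a positive divisor of $N$ and $g|\mathbf u|\le N^{1-1/r}$.
\end{lemma}
\begin{proof}
Let $\zeta$ generate $\mu_N$. The quotient of $\mu_N^r$ by the subgroup generated by $\mathbf y$ has $N^{r-1}$ elements. The cube $[0,N^{1-1/r}]^r$ contains more than $N^{r-1}$ integer vectors $\mathbf v$, so two of the corresponding points $\zeta^{\mathbf v}$ have the same class. Taking the difference of these vectors, we get $\mathbf w\in\mathbb Z^r$ and $k\in\mathbb Z$ with
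$$\zeta^{\mathbf w}=\mathbf y^k\qquad\text{and}\qquad0<|\mathbf w|\le N^{1-1/r}.$$
Put $g=\gcd(k,N)$. Then $\zeta^{(N/g)\mathbf w}=(\mathbf y^N)^{k/g}=\mathbf 1$, so $\mathbf w=g\mathbf u$ with $\mathbf u\in\mathbb Z^r$. Choose $l\in\mathbb Z$ with $kl\equiv g\pmod N$ and put $t=\zeta^l$. Then $\mathbf y^g=\mathbf y^{kl}=(t^{\mathbf u})^g$, so $\boldsymbol\eta=\mathbf yt^{-\mathbf u}$ lies in $\mu_g^r$.
\end{proof}

\begin{definition}
For $P\in K[Y_1,\dots,Y_r]\setminus\{0\}$ let $\Delta(P)=\{\mathbf i-\mathbf j:\mathbf i,\mathbf j\in\mathrm{Supp}(P),\ \mathbf i\ne\mathbf j\}$. A torsion point $\mathbf y\in Z(P)$ is called $H$-generic if $\ord(\mathbf y^{\boldsymbol\lambda})>H$ for all $\boldsymbol\lambda\in\Delta(P)$.
\end{definition}

\begin{proposition}\label{prop:generic}
Let $P\in K[Y_1,\dots,Y_r]\setminus\{0\}$, $T\ge1$ and $H=T^{1-1/r}$. The number of $H$-generic points in $Z(P)_T$ is $O_P(T^{r-1/r})$.
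\end{proposition}
\begin{proof}
To each such point $\mathbf y=\boldsymbol\eta t^{\mathbf u}$ we attach a pair $(g,\mathbf u)$ given by Lemma \ref{lem:curve}, so that $g|\mathbf u|\le H$. Fix a pair which is attached to at least one point $\mathbf y$. If $\langle\boldsymbol\lambda,\mathbf u\rangle=0$ for some $\boldsymbol\lambda\in\Delta(P)$, then $\mathbf y^{\boldsymbol\lambda}=\boldsymbol\eta^{\boldsymbol\lambda}$ has order at most $g\le H$, which is excluded. So the integers $\langle\mathbf i,\mathbf u\rangle$ with $\mathbf i\in\mathrm{Supp}(P)$ are distinct. Therefore, for every $\boldsymbol\eta\in\mu_g^r$,
$$P(\boldsymbol\eta t^{\mathbf u})=\sum_{\mathbf i\in\mathrm{Supp}(P)}p_{\mathbf i}\,\boldsymbol\eta^{\mathbf i}\,t^{\langle\mathbf i,\mathbf u\rangle}$$
is a nonzero Laurent polynomial in $t$. Its exponents have absolute value at most $D|\mathbf u|$, where $D=\deg P$. Thus at most $2Dg^r|\mathbf u|$ pairs $(\boldsymbol\eta,t)\in\mu_g^r\times\Gm$ satisfy $P(\boldsymbol\eta t^{\mathbf u})=0$.

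The $g$ distinct pairs $(\boldsymbol\eta\omega^{-\mathbf u},\omega t)$ with $\omega\in\mu_g$ all give the same point $\boldsymbol\eta t^{\mathbf u}$. Hence $(g,\mathbf u)$ is attached to at most $2Dg^{r-1}|\mathbf u|$ points. The total number of points is at most
$$2D\sum_{1\le g\le H}g^{r-1}\sum_{0<|\mathbf u|\le H/g}|\mathbf u|\ll_P\sum_{1\le g\le H}g^{r-1}\Big(\frac Hg\Big)^{r+1}\ll H^{r+1}=T^{r-1/r}.\qedhere$$
\end{proof}

\section{Bound for fibres}\label{sec:fib}
Next we count the torsion points at which some characters take prescribed values. This one estimate will both dispose of the points which are not generic and reduce the problem to hypersurfaces.

\begin{lemma}\label{lem:fibre}
Let $X\subset\Gm^n$ be an irreducible algebraic set of dimension $d$. Let $\pi=(\chi_1,\dots,\chi_s)$ be a tuple of characters whose restrictions generate a subfield of $K(X)$ of transcendence degree $e$ over $K$. Then there is a nonempty open set $U\subset X$ such that
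$$\#\{\mathbf x\in U_T:\pi(\mathbf x)=\mathbf y\}\ll_{X,\pi}T^{d-e}\left\lfloor\frac T{\ord(\mathbf y)}\right\rfloor$$
for all $T\ge1$ and all torsion points $\mathbf y\in\Gm^s$.
\end{lemma}
\begin{proof}
After renumbering the coordinates, $K(X)$ is algebraic over the subfield generated over $K$ by the entries of $\psi=(\chi_1,\dots,\chi_s,x_1,\dots,x_{d-e})$. So each coordinate $x_j$ satisfies an equation
$$\sum_{k=0}^{D_j}A_{j,k}(\psi(\mathbf x))\,x_j^k=0\qquad\text{for all }\mathbf x\in X,$$
where the $A_{j,k}$ are polynomials and the leading coefficient does not vanish identically on $X$. Let $U\subset X$ be the set on which none of the $n$ leading coefficients vanishes. It is open and, as $X$ is irreducible, nonempty. Each fibre of $\psi|_U$ has at most $D_1\cdots D_n$ points.

If $\mathbf x\in U_T$ and $\pi(\mathbf x)=\mathbf y$, then $N=\ord(\mathbf x)$ is one of the $\lfloor T/\ord(\mathbf y)\rfloor$ positive multiples of $\ord(\mathbf y)$ up to $T$. For each such $N$, the point $\psi(\mathbf x)$ lies in $\{\mathbf y\}\times\mu_N^{d-e}$, which has at most $T^{d-e}$ elements.
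\end{proof}

In particular we recover the trivial bound, Proposition 1.3 in \cite{Sch}.

\begin{corollary}\label{cor:trivial}
Every algebraic set $X\subset\Gm^n$ of dimension $d$ satisfies $\#X_T\ll_XT^{d+1}$ for all $T\ge1$.
\end{corollary}
\begin{proof}
We use induction on $d$ and may assume that $X$ is irreducible. Lemma \ref{lem:fibre} for the trivial character, with $e=0$ and $\mathbf y=1$, gives $\#U_T\ll_XT^{d+1}$. The set $X\setminus U$ is empty or of smaller dimension.
\end{proof}

\section{Generalisation}\label{sec:gen}
We now carry out the argument of the introduction on an arbitrary variety. Afterwards we construct the characters needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:char}]
The exponent increases with $r$, so we may take $r$ minimal. Fix a tuple $\pi=(\chi_1,\dots,\chi_r)$ as in the hypothesis and a polynomial $P\ne0$ with $\pi(X)\subset Z(P)$. These choices are made once for $X$, so all implied constants below depend only on $X$.

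If $r=1$, then $\chi_1$ takes finitely many values on the irreducible set $X$ and is therefore constant there. By multiplicative independence the constant is not a root of unity, so $X_T$ is empty.

Let $r\ge2$. By minimality, any tuple of fewer than $r$ characters which is multiplicatively independent on $X$ is algebraically independent on $X$. This applies to $\chi_1,\dots,\chi_{r-1}$, and also to each single character $\pi^{\boldsymbol\lambda}$ with $\boldsymbol\lambda\in\Delta(P)$. So Lemma \ref{lem:fibre} holds for $\pi$ with $e=r-1$, and for each of these $\pi^{\boldsymbol\lambda}$ with $e=1$. Let $U$ be the intersection of the resulting finitely many open sets. Then $X\setminus U$ is a proper closed subset of $X$, and Corollary \ref{cor:trivial} gives
\begin{equation}\label{eq:closed}
\#(X\setminus U)_T\ll T^d.
\end{equation}
Put $H=T^{1-1/r}$ and let $W$ be the set of $H$-generic points in $Z(P)_T$. Note that $\pi(U_T)\subset Z(P)_T$.

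If $\mathbf x\in U_T$ and $\pi(\mathbf x)\notin W$, then for some $\boldsymbol\lambda\in\Delta(P)$ the value $\pi^{\boldsymbol\lambda}(\mathbf x)$ has order $h\le H$. There are at most $h$ roots of unity of order $h$. Hence Lemma \ref{lem:fibre} for the characters $\pi^{\boldsymbol\lambda}$ yields
\begin{equation}\label{eq:small}
\#\{\mathbf x\in U_T:\pi(\mathbf x)\notin W\}\ll\sum_{1\le h\le H}h\cdot T^{d-1}\cdot\frac Th\le HT^d=T^{d+1-1/r}.
\end{equation}

For the remaining points, Lemma \ref{lem:fibre} for $\pi$ yields
$$\#\{\mathbf x\in U_T:\pi(\mathbf x)\in W\}\ll T^{d-r+1}\sum_{\mathbf y\in W}\left\lfloor\frac T{\ord(\mathbf y)}\right\rfloor=T^{d-r+1}\sum_{1\le k\le T}\#W_{T/k},$$
since both sums count the pairs $(\mathbf y,k)$ with $k\cdot\ord(\mathbf y)\le T$. The points of $W$ are also $(T/k)^{1-1/r}$-generic, so $\#W_{T/k}\ll(T/k)^{r-1/r}$ by Proposition \ref{prop:generic}. As $r-1/r\ge3/2$, we obtain
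\begin{equation}\label{eq:generic}
\#\{\mathbf x\in U_T:\pi(\mathbf x)\in W\}\ll T^{d+1-1/r}\sum_{k\ge1}k^{-3/2}\ll T^{d+1-1/r}.
\end{equation}
Adding \eqref{eq:closed}, \eqref{eq:small} and \eqref{eq:generic} proves the theorem.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $X\subset\Gm^n$ be an irreducible algebraic set of dimension $d$ which is not a torsion coset, and let $\delta=\dim\mathrm{Stab}(X)$. Then $r=d-\delta+1$ is positive, and there are $r$ characters which are multiplicatively independent but algebraically dependent on $X$.
\end{lemma}
\begin{proof}
Let $G=\mathrm{Stab}(X)$. Since $X$ contains a translate of $G$, we have $r\ge1$. For $V\subset\Gm^n$ let $\Lambda_V$ be the group of those $\mathbf a\in\mathbb Z^n$ for which $\mathbf x^{\mathbf a}=1$ on $V$.

If some characters are multiplicatively independent on $G$, then distinct monomials in them are distinct homomorphisms on $G$, hence linearly independent. So these characters are algebraically independent on $G$, and there are at most $\delta$ of them. This means that $\mathrm{rk}(\Lambda_G)\ge n-\delta$.

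Let $k=\mathrm{rk}(\Lambda_X)$, and choose a basis $\mathbf b_1,\dots,\mathbf b_n$ of $\mathbb Z^n$ such that $\Lambda_X$ contains nonzero multiples of $\mathbf b_1,\dots,\mathbf b_k$. As $X$ is irreducible, each of $\mathbf x^{\mathbf b_1},\dots,\mathbf x^{\mathbf b_k}$ is a constant root of unity on $X$. So the automorphism $\mathbf x\mapsto(\mathbf x^{\mathbf b_1},\dots,\mathbf x^{\mathbf b_n})$ maps $X$ into a torsion coset $\{\boldsymbol\eta\}\times\Gm^{n-k}$. The image is a proper closed subset because $X$ is not a torsion coset. Hence $k\le n-d-1$.

It follows that $\Lambda_G/(\Lambda_G\cap\Lambda_X)$ has rank at least $(n-\delta)-(n-d-1)=r$. In other words, there is a tuple $\pi=(\chi_1,\dots,\chi_r)$ of characters which are trivial on $G$ and multiplicatively independent on $X$. The fibre of $\pi|_X$ through any $\mathbf x\in X$ contains $\mathbf xG$, so it has dimension at least $\delta$. Thus the Zariski closure of $\pi(X)$ has dimension at most $d-\delta<r$, and the $\chi_i$ are algebraically dependent on $X$.
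\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is a point, then $\#X_T\le1$ and the exponent is $0$. Otherwise $X$ is not a torsion coset, and by Lemma \ref{lem:stab} we may apply Theorem \ref{thm:char} with $r=d-\delta+1$.
\end{proof}

\end{document}
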